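\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Extracting a Robin coefficient via the enclosure method:\\
a short variational proof and a correction\\ of the second-order formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wave is emitted from a ball, reflected by an obstacle carrying a Robin condition, and recorded on the same ball for a finite time. Ikehata stated a two-term expansion of the associated indicator function, whose second term determines the Robin coefficient at the nearest point of the obstacle. We show that:

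(i) the expansion follows from one energy identity, applied to the incident field multiplied by an exponential of the distance to the obstacle;

(ii) a $C^4$ surface and a continuous coefficient suffice, in place of $C^5$ and $C^2$;

(iii) one constant in the original statement is incorrect. We give its correct value, and we confirm the discrepancy separately by the method of images.

\medskip\noindent
AMS: 35R30, 35L05, 35J05
\end{abstract}

\section{Introduction}

The first echo from an obstacle tells us more than its distance. The strength of the echo depends on the curvature of the surface, and a finer term depends on the boundary condition. This paper is about that finer term, which is the subject of the main theorem of Ikehata \cite{I14}.

We begin with the setting. Let $D\subset\R^3$ be a nonempty bounded open set with $C^2$ boundary and connected exterior $\Omega=\R^3\setminus\overline D$. Let $\nu$ be the unit normal on $\partial D$ pointing into $\Omega$, and let $\beta$ be a bounded measurable real function on $\partial D$. Fix an open ball $B$ with centre $p$ and radius $\eta$ such that $\overline B\subset\Omega$. Consider
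\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }\Omega\times(0,T),\\
\partial_\nu u-\beta u=0&\text{on }\partial D\times(0,T),\\
u(\cdot,0)=0,\quad\partial_tu(\cdot,0)=\chi_B&\text{in }\Omega.
\end{cases}
\end{equation}
This problem has a unique weak solution $u\in C([0,T];H^1(\Omega))\cap C^1([0,T];L^2(\Omega))$; see \cite{DL}.

\medskip\noindent
{\bf Problem.} What does the restriction of $u$ to $B\times(0,T)$ reveal about $\partial D$ and $\beta$?

\medskip
The enclosure method answers this question through the {\it indicator function}
\[
I(\tau)=\int_B(w-v)\,dx,\qquad
w=\int_0^Te^{-\tau t}u(\cdot,t)\,dt,\qquad
v(x)=\frac1{4\pi}\int_B\frac{e^{-\tau|x-y|}}{|x-y|}\,dy.
\]
Put $d=\dist(p,\partial D)$, so that $\dist(D,B)=d-\eta$. It is shown in \cite{I12} that the exponential decay rate of $I(\tau)$ determines $d$, provided that
\begin{equation}\label{time}
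T>2\dist(D,B).
\end{equation}

More precise asymptotics involve the set $\Lambda=\{q\in\partial D:|q-p|=d\}$ of {\it first reflection points}. For $q\in\Lambda$ we have $p=q+d\nu_q$. Take an orthonormal basis $e_1,e_2$ of the tangent plane at $q$ and write $\partial D$ near $q$ as
\begin{equation}\label{graph}
q+\sigma_1e_1+\sigma_2e_2+h(\sigma)\nu_q,\qquad h(0)=0,\quad\nabla h(0)=0.
\end{equation}
The principal curvatures $k_1,k_2$ and the mean curvature $H=(k_1+k_2)/2$ of $\partial D$ are taken with respect to $\nu$. Thus $k_1(q),k_2(q)$ are the eigenvalues of $\nabla^2h(0)$, and $H<0$ when $D$ is a ball. The matrix
\[
M_q=d^{-1}I_2-\nabla^2h(0)
\]
represents the difference of the shape operators of the sphere $|x-p|=d$ and of $\partial D$ at $q$. It is also the Hessian at $\sigma=0$ of $|x-p|$ restricted to $\partial D$, so $M_q\ge0$. As in \cite{I14}, we assume that
\begin{equation}\label{nondeg}
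\Lambda\text{ is finite and }\det M_q>0\text{ for every }q\in\Lambda.
\end{equation}

The leading term below was found in \cite[Theorem 1.1]{I14} for $\partial D$ of class $C^3$ and $\beta$ of class $C^2$. Our proof does not need this extra regularity.

\begin{theorem}\label{first}
If \eqref{time} and \eqref{nondeg} hold, then
\[
\lim_{\tau\to\infty}\tau^4e^{2\tau\dist(D,B)}I(\tau)=\frac\pi2\Big(\frac\eta d\Big)^2A,
\qquad A=\sum_{q\in\Lambda}\frac1{\sqrt{\det M_q}}.
\]
\end{theorem}

Our main result is \cite[Theorem 1.2]{I14} with its constant corrected. The original assumes that $\partial D$ is $C^5$ and $\beta$ is $C^2$. We write $(N_{ij})=M_q^{-1}$, denote the third and fourth derivatives of $h$ at $0$ by $h_{ijk}$ and $h_{ijkl}$, and sum over repeated indices.

\begin{theorem}\label{second}
Assume \eqref{time} and \eqref{nondeg}. Suppose that $\partial D$ is $C^4$ near $\Lambda$ and that $\beta$ is continuous at each point of $\Lambda$. Then
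\begin{equation}\label{limit}
\lim_{\tau\to\infty}\tau^5\left\{e^{2\tau\dist(D,B)}I(\tau)-\frac1{\tau^4}\frac\pi2\Big(\frac\eta d\Big)^2A\right\}
=-\frac{\pi\eta}{d^2}A+\frac\pi2\eta^2\sum_{q\in\Lambda}\frac{\mathcal C(q)}{\sqrt{\det M_q}},
\end{equation}
where
\begin{equation}\label{C}
\mathcal C(q)=-\frac1{d^3}+\frac{7-6dH(q)}{4d^5\det M_q}-\frac{3(1-dH(q))^2}{4d^7(\det M_q)^2}
+\frac{\Theta(q)+H(q)-2\beta(q)}{d^2}
\end{equation}
and
\[
\Theta(q)=h_{ijk}h_{lmn}\Big(\frac1{16}N_{ij}N_{kl}N_{mn}+\frac1{24}N_{il}N_{jm}N_{kn}\Big)
+\frac1{16}h_{ijkl}N_{ij}N_{kl}.
\]
\end{theorem}

\begin{remark}\label{false}
In \cite{I14}, formula \eqref{limit} is asserted with $\mathcal C(q)$ replaced by
\begin{equation}\label{Cold}
\mathcal C^*(q)=-\frac1{d^3}+\frac{11-12dH(q)}{8d^5\det M_q}+\frac{\Theta(q)-\beta(q)}{d^2}.
\end{equation}
{\it With this constant the statement is false}, even for $\beta=0$. Section 4 gives a counterexample and accounts for the whole difference $\mathcal C-\mathcal C^*$. All our references to \cite{I14} are to the arXiv text; we have not compared it with the journal version.
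\end{remark}

The intended application, \cite[Corollary 1.2]{I14}, remains valid after the correction.

\begin{corollary}
Let $q\in\Lambda$ be known, without assuming \eqref{nondeg}. Suppose that $\partial D$ is $C^4$ near $q$, that the derivatives of $h$ at $0$ up to order four are known, and that $\beta$ is continuous at $q$. Let $B'$ be a ball with $\overline{B'}\subset\Omega$, centred at a point $p'$ strictly between $p$ and $q$. If $T>2\dist(D,B')$, then the indicator function for $B'$ determines $\beta(q)$.
\end{corollary}

Indeed, $q$ is the only point of $\partial D$ nearest to $p'$, and passing from $p$ to $p'$ adds a positive multiple of $I_2$ to $M_q$. So Theorem \ref{second} applies to $B'$, and \eqref{limit} is a linear equation for $\beta(q)$.

Let us compare our method with earlier ones. The argument of \cite{I14} reflects $v$ across $\partial D$, following Lax and Phillips \cite{LP}. It needs a differential identity for the reflected function, a multiplier adapted to $\beta$, and a cut-off whose width shrinks as $\tau$ grows. Reflection is used again in \cite{I15} to find the leading term for a dissipative boundary condition. Kawashita and Kawashita \cite{KK} instead construct asymptotic solutions, and obtain the leading term for $C^4$ obstacles of several types. The remainders in \cite{I14} and \cite{KK} have relative size $O(\tau^{-1/2})$, which is too large to identify the second term. We know of no earlier complete proof of the two-term formula.

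We use neither reflection nor eikonal and transport equations. We multiply the incident field by $e^{-2\tau\dist(x,\partial D)}$ and use the product as a trial function. The indicator function is essentially an energy, so the error of the trial function enters {\it squared}. This gives a relative remainder $O(\tau^{-2})$ with two derivatives of the surface and none of $\beta$.

The ingredients of this step are classical. The quadratic error is that of Dirichlet's principle; stationary expressions were used in diffraction theory by Levine and Schwinger \cite{LS}. Factoring out a positive solution is Jacobi's ground state substitution. Trial functions decaying exponentially with the distance to the boundary are standard for Robin eigenvalues with a large parameter \cite{HK,PP}, where they also produce a curvature term.

Section 2 reduces $I(\tau)$ to an explicit surface integral. Section 3 expands this integral by Taylor's formula and proves both theorems. Section 4 justifies Remark \ref{false} and is not needed for the proofs.

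\section{Extracting two terms of the indicator function}

In this section we assume only \eqref{time} and \eqref{nondeg}. The parameter $\tau$ is large, and $C$ denotes constants independent of $\tau$. Put
\[
r=|x-p|,\qquad\Phi=\frac{e^{-\tau(r-d)}}r,
\]
so that $\Delta\Phi=\tau^2\Phi$ away from $p$.

\begin{proposition}\label{prop}
As $\tau\to\infty$,
\begin{equation}\label{reduction}
\tau^4e^{2\tau\dist(D,B)}I(\tau)=\frac14\Big(\eta-\frac1\tau\Big)^2K(\tau)+O(\tau^{-2}),
\end{equation}
where
\[
K(\tau)=2\int_{\partial D}\big\{\partial_\nu\Phi+(H-2\beta)\Phi\big\}\Phi\,dS.
\]
\end{proposition}

We work with the symmetric form
\[
a(z,\varphi)=\int_\Omega(\nabla z\cdot\nabla\varphi+\tau^2z\varphi)\,dx+\int_{\partial D}\beta z\varphi\,dS
\]
on $H^1(\Omega)$, and write $\|\cdot\|_\Omega$ and $\|\cdot\|_{\partial D}$ for $L^2$ norms. For $\psi\in H^2(\Omega)$, Green's formula reads
\begin{equation}\label{green}
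a(\psi,\varphi)=-\int_\Omega(\Delta\psi-\tau^2\psi)\varphi\,dx-\int_{\partial D}(\partial_\nu\psi-\beta\psi)\varphi\,dS.
\end{equation}
The trace inequality $\|z\|_{\partial D}^2\le C\|z\|_\Omega(\|z\|_\Omega+\|\nabla z\|_\Omega)$ gives, for large $\tau$,
\begin{equation}\label{coercive}
\|\nabla z\|_\Omega^2+\tau^2\|z\|_\Omega^2+\tau\|z\|_{\partial D}^2\le Ca(z,z).
\end{equation}
We say that $z\in H^1(\Omega)$ {\it has data} $(F,G)$ if $a(z,\varphi)=\int_\Omega F\varphi\,dx+\int_{\partial D}G\varphi\,dS$ for all $\varphi\in H^1(\Omega)$. Taking $\varphi=z$ and using \eqref{coercive}, we then have
\begin{equation}\label{energy}
a(z,z)\le C\big(\tau^{-2}\|F\|_\Omega^2+\tau^{-1}\|G\|_{\partial D}^2\big).
\end{equation}

Let $g=\partial_\nu\Phi-\beta\Phi$. By the Lax--Milgram theorem there is a unique $\epsilon$ with data $(0,g)$; this is the reflected field. Set
\[
J=\int_{\partial D}g\Phi\,dS,\qquad E=\int_{\partial D}g\epsilon\,dS=a(\epsilon,\epsilon).
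\]
Since $\Phi\le1/d$ on $\partial D$, we have $K(\tau)=O(\tau)$. Hence Proposition \ref{prop} follows from \eqref{time} and the next two lemmas. The first is Ikehata's reduction \cite{I12,I14} in our normalization, and we include its proof.

\begin{lemma}\label{lem1}
As $\tau\to\infty$,
\[
\tau^4e^{2\tau\dist(D,B)}I(\tau)
=\frac14\Big(\eta-\frac1\tau+O(e^{-2\tau\eta})\Big)^2(J+E)+O\big(\tau^3e^{-\tau(T-2\dist(D,B))}\big).
\]
\end{lemma}

\begin{proof}
The mean value theorem \cite{CH} says that a solution of $\Delta\Psi=\tau^2\Psi$ near $\overline B$ satisfies $\int_B\Psi\,dx=4\pi\tau^{-3}(\tau\eta\cosh\tau\eta-\sinh\tau\eta)\Psi(p)$. Applied to the integral defining $v$, it shows that $v=\lambda\Phi$ outside $\overline B$, where
\[
\lambda=\frac{\tau\eta\cosh\tau\eta-\sinh\tau\eta}{\tau^3}\,e^{-\tau d}
=\frac{e^{-\tau\dist(D,B)}}{2\tau^2}\Big(\eta-\frac1\tau+O(e^{-2\tau\eta})\Big).
\]
As $v\in H^2(\R^3)$ and $\Delta v-\tau^2v=-\chi_B$, formula \eqref{green} shows that $v$ has data $(\chi_B,-\lambda g)$.

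Multiply the weak form of \eqref{wave} by $e^{-\tau t}$ and integrate over $(0,T)$. We find that $w$ has data $(\chi_B-e^{-\tau T}F_T,0)$, where $F_T=\partial_tu(\cdot,T)+\tau u(\cdot,T)$ and $\|F_T\|_\Omega=O(\tau)$. Thus $w-v-\lambda\epsilon$ has data $(-e^{-\tau T}F_T,0)$, and \eqref{coercive} and \eqref{energy} yield
\[
I(\tau)=\lambda\int_B\epsilon\,dx+O(\tau^{-1}e^{-\tau T}).
\]
Finally, $\int_B\epsilon\,dx-\lambda E=a(v,\epsilon)=a(\epsilon,v)=\lambda J$. So $I(\tau)=\lambda^2(J+E)+O(\tau^{-1}e^{-\tau T})$.
\end{proof}

\begin{lemma}\label{lem2}
As $\tau\to\infty$, we have $J+E=K(\tau)+O(\tau^{-2})$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem2}}

\subsubsection{A representation of $J+E$ via a trial function}

Let $s=\dist(x,\partial D)$. We recall the standard properties of normal coordinates for a $C^2$ surface \cite[Section 14.6]{GT}. Fix a sufficiently small $\delta\in(0,d/2)$. Each point of the collar $\{x\in\overline\Omega:s\le2\delta\}$ is uniquely of the form $x=y+s\nu_y$ with $y\in\partial D$. On the collar $s$ is $C^2$, and
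\[
\nabla s=\nu_y,\qquad dx=\omega\,ds\,dS_y,\qquad\Delta s=\frac{\partial_s\omega}\omega,
\qquad\omega=(1-sk_1(y))(1-sk_2(y))\ge\frac12.
\]
Here $\partial_s$ is taken with $y$ fixed. Note that $r\ge d-2\delta>0$ on the collar.

Choose a smooth function $\zeta$, independent of $\tau$, equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. Our trial function is
\[
\psi=\theta\Phi,\qquad\theta=\zeta(s)e^{-2\tau s}.
\]
It belongs to $C^2(\overline\Omega)$, vanishes outside the collar, and equals $\Phi$ on $\partial D$. In particular $a(\epsilon,\psi)=J$. Integrating the identity
\[
|\nabla\psi|^2+\tau^2\psi^2=\Phi^2|\nabla\theta|^2+\operatorname{div}(\theta^2\Phi\nabla\Phi)
\]
gives $a(\psi,\psi)=\int_\Omega\Phi^2|\nabla\theta|^2dx-J$. Since $a(\epsilon-\psi,\epsilon-\psi)=E-2J+a(\psi,\psi)$, we obtain
\begin{equation}\label{identity}
J+E=4J-\int_\Omega\Phi^2|\nabla\theta|^2\,dx+a(\epsilon-\psi,\epsilon-\psi).
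\end{equation}

\subsubsection{The estimate along the normals}

The last two terms of \eqref{identity} are both controlled by the function
\[
W=2\frac{\partial_s\Phi}\Phi-2\tau+\Delta s.
\]
Indeed, for $s\le\delta$ we have $\psi=\Phi e^{-2\tau s}$, and differentiation gives
\begin{equation}\label{W}
\Delta\psi-\tau^2\psi=-2\tau W\psi,\qquad\partial_s(\omega\psi^2)=(W-2\tau)\omega\psi^2.
\end{equation}
On $\partial D$ we have $\Delta s=-2H$, so
\begin{equation}\label{Wbdry}
(2\tau+W)\Phi=2\partial_\nu\Phi-2H\Phi\qquad\text{on }\partial D.
\end{equation}

To bound $W$, put $\rho=\dist(y,\Lambda)$ and $c=-\partial_sr$. The vector $\nabla r(y+s\nu_y)+\nu_y$ is Lipschitz in $y$, uniformly in $s$, and it vanishes when $y\in\Lambda$. Hence
\[
0\le1-c=\tfrac12|\nabla r+\nu_y|^2\le C\rho^2.
\]
Now $W=-2\tau(1-c)+2c/r+\partial_s\omega/\omega$ and $\partial_sc=-(1-c^2)/r$. Therefore
\[
|W|+|\partial_sW|\le C(1+\tau\rho^2).
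\]
By \eqref{nondeg} and compactness, $|y-p|\ge d+\kappa\rho^2$ on $\partial D$ for some $\kappa>0$. Since $r\ge|y-p|-s$, it follows that
\begin{equation}\label{decay}
\Phi e^{-2\tau s}\le Ce^{-\tau s-\kappa\tau\rho^2}.
\end{equation}
As $\Lambda$ is finite, $\int_{\partial D}(1+\tau\rho^2)^2e^{-2\kappa\tau\rho^2}dS=O(\tau^{-1})$. Thus, for $0\le s\le\delta$,
\begin{equation}\label{key}
\int_{\partial D}\big[(1+W^2+|\partial_sW|)\psi^2\big](y+s\nu_y)\,dS_y\le C\tau^{-1}e^{-2\tau s}.
\end{equation}
For $\delta\le s\le2\delta$, the functions $\psi$, $\Phi\nabla\theta$ and $\Delta\psi-\tau^2\psi$ are $O(\tau^2e^{-\tau\delta})$ by \eqref{decay}. This region therefore contributes only exponentially small errors below.

By \eqref{green}, the difference $\epsilon-\psi$ has data
\[
F=\Delta\psi-\tau^2\psi,\qquad G=g+\partial_\nu\psi-\beta\psi=(W+2H-2\beta)\Phi.
\]
From \eqref{W} and \eqref{key} we get $\|F\|_\Omega^2=O(1)$ and $\|G\|_{\partial D}^2=O(\tau^{-1})$. So \eqref{energy} gives
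\[
a(\epsilon-\psi,\epsilon-\psi)=O(\tau^{-2}).
\]
Next, for $s\le\delta$ the second formula in \eqref{W} gives
\[
\omega\Phi^2|\nabla\theta|^2=4\tau^2\omega\psi^2
=-\partial_s\big\{(2\tau+W)\omega\psi^2\big\}+(W^2+\partial_sW)\omega\psi^2.
\]
Integrating in $s$ and $y$, and using \eqref{Wbdry} and \eqref{key}, we find
\[
\int_\Omega\Phi^2|\nabla\theta|^2\,dx=2\int_{\partial D}(\partial_\nu\Phi-H\Phi)\Phi\,dS+O(\tau^{-2}).
\]
Substituting these two results and $J=\int_{\partial D}(\partial_\nu\Phi-\beta\Phi)\Phi\,dS$ into \eqref{identity} proves the lemma.\qed

\section{Proof of Theorems \ref{first} and \ref{second}}

It remains to expand $K(\tau)$ by the Laplace method. We use the coordinates \eqref{graph}, as in \cite[Section 3]{I14}. Fix $q\in\Lambda$ and write $M=M_q$, $N=M^{-1}$ and $Q(\sigma)=\frac12M\sigma\cdot\sigma$. Then
\[
r^2=|\sigma|^2+(d-h)^2,\qquad(p-x)\cdot\nu\,dS=(d-h+\sigma\cdot\nabla h)\,d\sigma.
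\]
Since $r-d=Q+o(|\sigma|^2)$, we can fix a small $b>0$ such that $|r-d-Q|\le Q/2$ for $|\sigma|<b$. Up to an exponentially small error, $K(\tau)$ is the sum over $q\in\Lambda$ of
\[
K_q=2\int_{|\sigma|<b}(\tau g_0+g_1)e^{-2\tau(r-d)}\,d\sigma,
\]
where
\[
g_0=\frac{d-h+\sigma\cdot\nabla h}{r^3},\qquad
g_1=\frac{g_0}r+\frac{H-2\beta}{r^2}\sqrt{1+|\nabla h|^2}.
\]
Substitute $\sigma=\alpha\xi$ with $\alpha=(2\tau)^{-1/2}$. This gives
\begin{equation}\label{scaled}
d^2K_q=\int_{|\xi|<b/\alpha}Ye^Xe^{-Q(\xi)}\,d\xi,
\end{equation}
where
\[
X=Q(\xi)-\frac{r(\alpha\xi)-d}{\alpha^2},\qquad Y=d^2(g_0+2\alpha^2g_1)(\alpha\xi).
\]
Here $|X|\le Q(\xi)/2$ and $Y$ is bounded. For fixed $\xi$ we have $X\to0$ and $Y\to1$ as $\alpha\to0$. By dominated convergence,
\[
d^2K_q\longrightarrow\int_{\R^2}e^{-Q}\,d\xi=\frac{2\pi}{\sqrt{\det M}}.
\]
Together with \eqref{reduction}, this proves Theorem \ref{first}.

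Now assume the hypotheses of Theorem \ref{second}. Let $h^{(k)}$ be the homogeneous term of degree $k$ in the Taylor expansion of $h$. Then $h^{(2)}=|\sigma|^2/(2d)-Q$, and
\[
r^2=d^2+2d\big(Q-h^{(3)}-h^{(4)}\big)+\big(h^{(2)}\big)^2+o(|\sigma|^4).
\]
Taking the square root, and noting that $\sigma\cdot\nabla h-h=h^{(2)}+o(|\sigma|^2)$, we get
\begin{align*}
r-d&=Q-h^{(3)}-P_4+o(|\sigma|^4),&P_4&=h^{(4)}+\frac{Q|\sigma|^2}{2d^2}-\frac{|\sigma|^4}{8d^3},\\
d^2g_0&=1+P_2+o(|\sigma|^2),&P_2&=\frac{h^{(2)}-3Q}d=\frac{|\sigma|^2}{2d^2}-\frac{4Q}d.
\end{align*}
Also $2d^2g_1\to P_0=2/d+2H(q)-4\beta(q)$ as $\sigma\to0$. Write
\[
Ye^X-1-\alpha h^{(3)}(\xi)=(Y-1)e^X+\big(X-\alpha h^{(3)}(\xi)\big)+(e^X-1-X).
\]
After division by $\alpha^2$, the three terms on the right converge pointwise in $\xi$ to $P_0+P_2$, $P_4$ and $\frac12(h^{(3)})^2$, respectively. All three quotients are bounded by $C(1+|\xi|^6)e^{Q/2}$ on $|\xi|<b/\alpha$, because there
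\[
|Y-1|\le C\alpha^2(1+|\xi|^2),\qquad|X-\alpha h^{(3)}|\le C\alpha^2|\xi|^4,\qquad
|X|\le\min\{C\alpha|\xi|^3,Q/2\}.
\]
The odd function $h^{(3)}e^{-Q}$ has integral zero over the disc, and the integral of $e^{-Q}$ outside the disc is exponentially small. So dominated convergence in \eqref{scaled} gives
\begin{equation}\label{expansion}
d^2K_q=\frac{2\pi}{\sqrt{\det M}}
\Big\{1+\frac1{2\tau}\Big\langle P_0+P_2+P_4+\tfrac12\big(h^{(3)}\big)^2\Big\rangle+o(\tau^{-1})\Big\},
\end{equation}
where $\langle\cdot\rangle$ is the average for the centred Gaussian measure with covariance $N$.

By Isserlis' formula \cite{Is}, the average of a product of an even number of coordinates is the sum, over all pairings of the factors, of the products of the covariances $N_{ij}$ of the pairs. Hence
\[
\langle Q\rangle=1,\qquad\langle|\xi|^2\rangle=\tr N,\qquad\langle Q|\xi|^2\rangle=2\tr N,
\]
\[
\langle|\xi|^4\rangle=(\tr N)^2+2\tr(N^2)=3(\tr N)^2-4\det N,\qquad
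\langle h^{(4)}\rangle=\frac3{24}h_{ijkl}N_{ij}N_{kl}.
\]
Of the fifteen pairings of two triples, nine have exactly one pair joining the triples and six have three such pairs. Thus
\[
\big\langle(h^{(3)})^2\big\rangle=\frac1{36}h_{ijk}h_{lmn}\big(9N_{ij}N_{kl}N_{mn}+6N_{il}N_{jm}N_{kn}\big),
\]
and $\langle h^{(4)}+\frac12(h^{(3)})^2\rangle=2\Theta(q)$. The average in \eqref{expansion} is therefore
\[
-\frac2d+2H(q)-4\beta(q)+2\Theta(q)+\frac{3\tr N}{2d^2}-\frac{3(\tr N)^2-4\det N}{8d^3}.
\]
Since $\det N=1/\det M$ and $\tr N=2(1-dH(q))/(d\det M)$, this equals $2d^2\mathcal C(q)$. Summing over $q$ and using \eqref{reduction}, we arrive at
\[
\tau^4e^{2\tau\dist(D,B)}I(\tau)
=\frac\pi2\Big(\eta-\frac1\tau\Big)^2
\Big(\frac A{d^2}+\frac1\tau\sum_{q\in\Lambda}\frac{\mathcal C(q)}{\sqrt{\det M_q}}\Big)+o(\tau^{-1}).
\]
The coefficient of $\tau^{-1}$ is the right-hand side of \eqref{limit}. This proves Theorem \ref{second}.\qed

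\section{A flat reflector and its implication}

\subsection{A counterexample to the original formula}

The following computation uses neither Lemma \ref{lem2} nor Section 3. Let $p=(0,0,d)$, let $\beta$ be constant, and let $D$ be a smooth bounded convex domain with
\[
\{x_3<0,\ |x|<3d\}\subset D\subset\{x_3<0\}.
\]
Then $\Lambda=\{0\}$, $h=0$ near $0$, $\det M_0=d^{-2}$ and $A=d$. With $T$ as in \eqref{time}, all hypotheses of \cite[Theorem 1.2]{I14} hold.

Put $\Phi^*(x)=\Phi(x_1,x_2,-x_3)$ and $R=(\tau-\beta)/(\tau+\beta)$. The pole $-p$ of $\Phi^*$ lies in $D$. So $z=\epsilon-R\Phi^*$ has data $(0,G)$, with $G=g+R(\partial_\nu\Phi^*-\beta\Phi^*)$. On the disc $\{x_3=0,\ |x|<3d\}$ we have $\Phi^*=\Phi$ and $-\partial_\nu\Phi^*=\partial_\nu\Phi=(\tau+1/r)(d/r)\Phi$, whence
\[
|G|=|(1-R)(\partial_\nu\Phi-\tau\Phi)|\le C\tau^{-1}(1+\tau|x|^2)\Phi.
\]
On the rest of $\partial D$ we have $|x\pm p|\ge2d$, so $\Phi$, $\Phi^*$ and their gradients are exponentially small. Thus $\|G\|_{\partial D}=O(\tau^{-3/2})$, and \eqref{coercive} and \eqref{energy} give $\|z\|_{\partial D}=O(\tau^{-5/2})$. Since $\|g\|_{\partial D}=O(\tau^{1/2})$, we conclude that
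\[
E=RJ+O(\tau^{-2}).
\]
In polar coordinates on the plane,
\[
J=2\pi\int_d^\infty e^{-2\tau(r-d)}\Big(\frac{\tau d}{r^2}+\frac d{r^3}-\frac\beta r\Big)dr+O(\tau^{-2})
=\frac\pi d\Big(1-\frac\beta\tau\Big)+O(\tau^{-2}).
\]
Hence $J+E=(2\pi/d)(1-2\beta/\tau)+O(\tau^{-2})$. By Lemma \ref{lem1}, the limit in \eqref{limit} is
\[
-\frac{\pi\eta}d-\frac{\pi\eta^2\beta}d.
\]
This agrees with \eqref{C}, which gives $\mathcal C(0)=-2\beta/d^2$. The constant \eqref{Cold} would give instead
\[
-\frac{\pi\eta}d+\frac{3\pi\eta^2}{16d^2}-\frac{\pi\eta^2\beta}{2d}.
\]
So both the geometric part of \eqref{Cold} and its coefficient of $\beta$ must be changed.

\subsection{The origin of the difference}

In general, \eqref{C} and \eqref{Cold} are related by
\[
\mathcal C(q)-\mathcal C^*(q)=\frac{H(q)-\beta(q)}{d^2}-\frac{3\tr(N^2)}{16d^5}.
\]
The first term is lost in \cite{I14} when $J+E$ is replaced by $2J$. Formula (2.8) there asserts only that $E=J(1+O(\tau^{-1/2}))$. Lemma \ref{lem2} shows that
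\[
E-J=2\int_{\partial D}(H-\beta)\Phi^2\,dS+O(\tau^{-2}),
\]
which in general has the same order as the term being sought. The second term comes from an algebraic slip. Substituting (A.13) into (A.12) in \cite{I14} gives $-2|B|^2$ where (A.14) has $|B|^2$; the matrix $B$ there is our $-N$.

\section{Concluding remarks}

Proposition \ref{prop} holds for a $C^2$ surface and a bounded $\beta$. The additional hypotheses of Theorem \ref{second} are used only to expand the explicit integral $K(\tau)$, and they involve no more derivatives than appear in \eqref{C}.

As in \cite[Theorem 1.2]{I14}, our boundary condition has no damping term $\gamma\partial_tu$. With damping, $\beta$ becomes $\beta+\tau\gamma$, and the boundary residual of our trial function is no longer small. The leading term in that case is given in \cite{I15,KK}; we have not treated the second term.

\end{document}
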